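# Interval Knockoff Filter: Controlled variable selection at all resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variables selected in a regression are often reported in groups, and a false discovery rate (FDR) guarantee for one grouping says little about another. Multilayer methods protect a list of groupings supplied in advance. We show that no list is needed when the variables are ordered or arranged in a hierarchy. Generate $1/q$ knockoff copies, fit one model, and select a variable if, in every interval containing it, the best original beats the best knockoff. In finite samples, this single selection has FDR at most $q$ for every partition into contiguous groups, every cut of the hierarchy, and every distance at which nearby findings are merged into loci. In sparse Gaussian problems, the procedure attains the sharp minimax risk known for procedures that face no group constraints. We also find the detection boundary for each individual signal under control at all resolutions. It is $\sqrt{2\log \ell}$, where $\ell$ is the distance between the neighboring signals. Finally, we prove that the number of knockoff copies is optimal up to a constant factor.

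## 1. Introduction

### 1.1 A motivating example

A genetic association study selects individual variants, but its findings are seldom counted that way. One reader counts genes, another counts linkage blocks, and a third merges all selected variants within 500 kilobases of each other and follows up the strongest variant in each locus.

These counts can have very different error rates. Suppose that 200 true findings lie in ten loci and that 20 false ones are scattered over the genome. Then 9% of the variants are false, and so are two thirds of the loci. The same issue arises when voxels are pooled into brain regions, or bacterial species into higher taxa. The analyst cannot know every grouping that will later be applied, and would like a selection that is valid for all of them.

### 1.2 Statistical challenges

**Protecting a list of resolutions.** The p-filter (Barber and Ramdas, 2017) controls the FDR for $M$ given partitions. It requires independent or positively dependent p-values, which regression rarely supplies. Katsevich and Sabatti (2019) brought multilayer control to regression with the multilayer knockoff filter (MKF). It uses one knockoff construction and one fit per partition, and its FDR bound is $1.93q$. Versions based on e-values avoid this constant (Gablenz and Sabatti, 2025; Yu et al., 2024).

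Other methods protect the levels of a given tree (Yekutieli, 2008; Bogomolov et al., 2021), protect given rules for merging findings (Siegmund, Zhang and Yakir, 2011; Brzyski et al., 2017; Katsevich, Sabatti and Bogomolov, 2023), or analyze each resolution separately (Sesia et al., 2020).

**Protecting all resolutions.** A sequence of $N$ variables has $2^{N-1}$ partitions into intervals. Formally, all of them could be given to a multilayer method. This requires exponentially many layers, and we show that for MKF it would also destroy power.

Familywise error control (Meinshausen, 2008) and simultaneous bounds from closed testing (Goeman and Solari, 2011) remain valid under any grouping. However, familywise error control needs sparse signals of size about $\sqrt{2\log N}$, whereas FDR methods find $k$ signals of size $\sqrt{2\log(N/k)}$. The question is whether one can have validity at all resolutions together with the second threshold.

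### 1.3 Our contribution

We answer this question affirmatively with the *interval knockoff filter* (IKF).

- **Validity.** IKF controls the FDR at the nominal level at all resolutions (Theorem 1). A resolution may even be picked from a nested family after seeing the results (Theorem 2). An extension handles arbitrary non-nested partitions, again at the nominal level (Theorem 3).
- **Minimax power.** IKF attains the sharp minimax risk for sparse multiple testing, wherever the signals are placed and without knowing their number (Theorem 4).
- **Local power.** IKF finds each signal at a threshold set by the spacing of its neighbors, and no procedure valid at all resolutions has a lower threshold (Theorem 5).
- **Number of copies.** A guarantee based only on knockoff symmetry requires of order $1/q$ copies (Proposition 1).

Section 2 sets up the problem, Section 3 presents the method and its guarantees, and Section 4 studies power. Proofs not given in the text are in the appendices.

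## 2. Problem setup and background

### 2.1 Controlled variable selection at all resolutions

We observe independent copies of $(X_1,\dots,X_N,Y)$. Variable $j$ is *null* if $Y$ and $X_j$ are independent given $X_{-j}$. Let $\mathcal H_0\subset[N]$ be the set of nulls. A group is null if all its members are null. An *interval* is a set of consecutive indices. Our procedures return a set $\mathcal S\subset [N]$, along with distinct scores $Z_1,\dots,Z_N$ that rank the variables.

A resolution specifies when two findings are far enough apart to be counted separately.

**Definition.** A *resolution* is a set $\mathcal R$ of pairs $(a,a')$, with $0\le a<a'\le N+1$, such that:

- every pair with $a=0$ or $a'=N+1$ belongs to $\mathcal R$;
- a pair in $\mathcal R$ stays in $\mathcal R$ when $a$ is decreased or $a'$ is increased.

List $\mathcal S\cup\{0,N+1\}$ in increasing order, and call a pair of consecutive elements a *cut* if it belongs to $\mathcal R$. The cuts divide $\mathcal S$ into *loci*. If $L(\mathcal S)$ is the number of loci, then there are $L(\mathcal S)+1$ cuts, even when $\mathcal S$ is empty. The *lead* of a locus is its highest-scoring member. Let $V(\mathcal S)$ be the number of loci with a null lead, and set

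$$
\mathrm{FDP}_{\mathcal R}=\frac{V(\mathcal S)}{L(\mathcal S)},\qquad \mathrm{FDR}_{\mathcal R}=\mathbb E[\mathrm{FDP}_{\mathcal R}],
$$

where $0/0=0$. There are three main examples.

1. *Contiguous groups.* Given a partition of $[N]$ into intervals, put $(a,a')$ in $\mathcal R$ when $a$ and $a'$ lie in different groups. Loci correspond to selected groups. Singletons give the ordinary FDR.
2. *Hierarchies.* If the variables are the leaves of a tree, list them in depth-first order. Every partition into subtrees, of equal or unequal depths, is then a partition into intervals.
3. *Merging by distance.* Given positions $x_1<\dots<x_N$, put $(a,a')$ in $\mathcal R$ when $x_{a'}-x_a>\Delta$. Here the boundaries of the loci depend on the findings.

For a partition, Katsevich and Sabatti count a selected group as false only if the entire group is null. We call their error rate the *group FDR*. It is at most $\mathrm{FDR}_{\mathcal R}$. Our guarantees hold for the larger quantity, and our lower bounds assume control of the smaller one only.

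Some structure on the groups is necessary. If the group FDR were at most $q$ for every partition of $[N]$, the partition $\{\mathcal H_0,[N]\setminus\mathcal H_0\}$ would force the familywise error rate to be at most $2q$.

### 2.2 Background

Our input is a contest between each variable and its controls. The contest produces the score $Z_j$ and a label $\epsilon_j\in\{+,-\}$, which marks $j$ as a *winner* or a *loser*. Ties among scores are broken by index. Fix $q\in(0,1]$. We assume that the scores are measurable with respect to a $\sigma$-field $\mathcal M$, the *masked data*, and that

$$
\mathbb P(\epsilon_j=+\mid\mathcal M,\epsilon_{-j})\le q\,\mathbb P(\epsilon_j=-\mid\mathcal M,\epsilon_{-j})\qquad\text{for all }j\in\mathcal H_0. \tag{1}
$$

Two known constructions have this property.

**Multiple knockoffs.** Knockoffs are due to Barber and Candès (2015) and Candès et al. (2018). We use the version with $\kappa$ copies of Gimenez and Zou (2019); see also Emery and Keich (2019). Suppose that the law of $X$ is known, and put $X^{(0)}=X$. The copies $X^{(1)},\dots,X^{(\kappa)}$ are independent of $Y$ given $X$. Their joint law with $X$ is unchanged by permuting the $\kappa+1$ versions of any variable.

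Compute importance statistics $T_{jc}$, for $0\le c\le\kappa$, by any method for which permuting the versions of a variable permutes its statistics and leaves the others unchanged. Let $Z_j$ be a symmetric function of $T_{j0},\dots,T_{j\kappa}$, such as their maximum. Declare $j$ a winner if $T_{j0}>\max_{c\ge1}T_{jc}$. The masked data consist of the response and the unordered set of columns for each variable.

For null $j$, permuting its versions preserves the law of the data and changes neither $\mathcal M$ nor $\epsilon_{-j}$. Each version is therefore equally likely to be the strict maximum, so (1) holds with $q=1/\kappa$. Nothing is assumed about the law of $Y$ given $X$, or about the sample size.

**Independent p-values.** Suppose that each null $p_j$ is uniform and independent of the other p-values, and let $\pi=q/(1+q)$. Declare $j$ a winner if $p_j\le\pi$, and set $Z_j=-\min\{p_j/\pi,(1-p_j)/(1-\pi)\}$. Then (1) holds with $\mathcal M=\sigma(Z)$. This is the masking device of Lei and Fithian (2018), in the asymmetric form of Chao and Fithian (2021).

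## 3. Interval Knockoff Filter

### 3.1 The procedure

> **Procedure 1 (IKF).** Start with the interval $[N]$. In each nonempty interval under consideration, find the variable with the highest score.
>
> - If it is a winner, select it and repeat on the intervals to its left and right.
> - If it is a loser, discard the interval.

Equivalently,

$$
\mathcal S=\{j:\text{ in every interval containing } j,\text{ the highest score belongs to a winner}\}.
$$

The recursion follows the Cartesian tree of the scores (Vuillemin, 1980), and can be carried out in $O(N)$ time. No resolution appears in the procedure.

### 3.2 Theoretical guarantees

**Theorem 1.** *Under (1), IKF satisfies $\mathrm{FDR}_{\mathcal R}\le q$ for every resolution $\mathcal R$. The resolution and the order of the variables may depend on the masked data.*

The idea is that exactly one loser stops the recursion in each gap between selected variables. At any resolution, only the $L+1$ gaps that are cuts matter. By (1), a null that is examined has odds at most $q$ of being selected rather than stopping the recursion. We make this precise by changing one label at a time, as in Barber, Candès and Samworth (2020).

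**Proof.** Let $j_-$ and $j_+$ be the nearest variables to the left and right of $j$ with a higher score. If there is none, take $0$ or $N+1$, respectively. Then

$$I_j=\{j_-+1,\dots,j_+-1\}$$

is the largest interval in which $j$ has the top score.

Call $i\ne j$ an *ancestor* of $j$ if $j\in I_i$. In that case $I_j\subset I_i$, so the relation is transitive. Say that $j$ is *reached* if all its ancestors are winners. Then $\mathcal S$ is the set of reached winners. Call a reached loser a *stop*, and call $j$ *wide* if $(j_-,j_+)\in\mathcal R$. Finally, let $\mathcal S^{(j)}$ be the output when $\epsilon_j$ is set to $-$. We use three deterministic facts.

(i) *If $j$ is reached, then $j_-$ and $j_+$ belong to $\mathcal S\cup\{0,N+1\}$.* If $j_-\ge1$, it has the top score in $\{j_-\}\cup I_j$, so it is an ancestor of $j$. So are all of its own ancestors. Hence $j_-$ is a reached winner. The same argument applies to $j_+$.

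(ii) *There are at most $L(\mathcal S)+1$ wide stops.* If $j$ is a stop, then $\mathcal S\cap I_j=\varnothing$. If it is also wide, then $(j_-,j_+)$ is a cut, by (i). This cut determines $j$, the top-scoring variable between its endpoints.

(iii) *If $j$ is the lead of a locus, then $j$ is wide and $L(\mathcal S)\ge L(\mathcal S^{(j)})+1$.* By (i), $j_-$ is either $0$ or a selected variable with a higher score. It is therefore outside the locus of $j$, and there is a cut between $j_-$ and $j$. Likewise, there is a cut between $j$ and $j_+$. By the definition of a resolution, $(j_-,j_+)\in\mathcal R$. Now $\mathcal S^{(j)}=\mathcal S\setminus I_j$. Passing to this set replaces at least two cuts by the single cut $(j_-,j_+)$, and changes no others.

Define

$$
g_j=\frac{\mathbf 1\{j\text{ is reached and wide}\}}{L(\mathcal S^{(j)})+1},
$$

which is a function of $\mathcal M$ and $\epsilon_{-j}$. By (iii) and then (1),

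$$
\mathrm{FDR}_{\mathcal R}\le\sum_{j\in\mathcal H_0}\mathbb E\big[g_j\mathbf 1\{\epsilon_j=+\}\big]\le q\sum_{j\in\mathcal H_0}\mathbb E\big[g_j\mathbf 1\{\epsilon_j=-\}\big].
$$

When $\epsilon_j=-$, we have $\mathcal S^{(j)}=\mathcal S$. By (ii), the last expression is therefore at most

$$
q\,\mathbb E\left[\frac{\#\{\text{wide stops}\}}{L(\mathcal S)+1}\right]\le q.\qquad\blacksquare
$$

The bound is tight for $q<1$. Give the top scores to many non-null winners, and separate them by null stretches whose Cartesian trees are deep and complete. Let the null labels be independent, with equality in (1). The mean number of selections per stretch tends to $\sum_{h\ge0}2^h\pi^{h+1}=q/(1-q)$, so the ordinary FDR tends to $q$.

**Choosing the resolution afterwards.** Theorem 1 bounds the expectation at each resolution. It does not allow a resolution to be chosen by looking at the labels. Unrestricted choice would again require familywise error control, because a partition into three intervals can isolate any false selection. Choice within a nested family is possible, however. Examples are all merging distances, or all heights in a dendrogram.

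**Theorem 2.** *Assume (1), and let $\mathcal R_1\subset\mathcal R_2\subset\cdots$ be $\mathcal M$-measurable resolutions, with counts $V_m$ and $L_m$. Then IKF satisfies*

$$
\mathbb E\Big[\max_m \mathrm{FDP}_{\mathcal R_m}\Big]\le q\big(3+\log(1/q)\big).
$$

*Moreover, fix $0<\lambda<\log(1+1/q)$ and put $c_\lambda=-\log\{1-q(e^\lambda-1)\}$. With probability at least $1-\delta$,*

$$
V_m\le\frac{c_\lambda(L_m+1)+\log(1/\delta)}{\lambda}\qquad\text{for all }m.
$$

Neither bound depends on the number of resolutions. Since $c_\lambda/\lambda\to q$ as $\lambda\to0$, the second bound keeps the FDP near or below $q$ at all resolutions with many discoveries.

**Groupings that share no order.** Groups defined by position and groups defined by function need not be contiguous in a common order. Suppose, then, that we are given $d$ orders of the variables.

> **Procedure 2 (IKF with several orders).** Visit the variables by decreasing score.
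>
> - A winner is selected unless it has been discarded.
> - A loser, whether or not it has been discarded, discards every unvisited variable that, in at least one order, is not separated from it by an already selected variable.

For $d=1$, this is Procedure 1. Define a *layer* to be a partition of an interval into smaller intervals, all in one of the $d$ orders. Any family of disjoint groups is a layer for a suitable order.

**Theorem 3.** *Assume (1), and consider any $r$ layers. Let $L$ be the total number of their groups that meet the output of Procedure 2. Let $V$ be the number of these groups whose highest-scoring selected variable is null. Then*

$$
\mathbb E\left[\frac{V}{L+r-1}\right]\le q.
$$

*In particular, every layer has FDR at most $q$.*

With one order per partition, this solves the multilayer problem for arbitrary partitions, at the nominal level and with a single fit. The case $r>1$ covers overlapping groups, such as pathways, that can be arranged into $r$ families of disjoint groups.

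### 3.3 Relations with other methods

**Earlier ideas.** Requiring a rejection in every interval around a point is the principle of interval-wise testing (Pini and Vantini, 2017), which controls an error rate on each null interval. Spending a fixed error allowance on each part of a recursive decomposition appears in hierarchical testing (Yekutieli, 2008) and change-point segmentation (Li, Munk and Sieling, 2016). Stopping after a fixed number of losers is used for familywise error control by Janson and Su (2016). To our knowledge, it has not been observed that such a rule controls the FDR at all resolutions.

**Why one knockoff is not enough.** Fix the scores and the number of copies $\kappa$. For $H\subset[N]$, let $\mathbb P_H$ be the law under which $H$ is the null set, all non-nulls win, and the nulls win independently with probability $1/(\kappa+1)$.

**Proposition 1.** *Suppose that a possibly randomized rule, based on scores and labels, has group FDR at most $q$ for every partition into intervals and under every $\mathbb P_H$. Let $H$ be a uniformly random set of any fixed size $h<N$. Then the expected fraction of non-nulls selected is at most $3q(\kappa+1)$.*

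**Proof.** Take $H'$ of size $h+1$. Form the partition whose groups are the members of $H'$ and the maximal intervals of its complement. It has at most $2h+3$ groups, so $\mathbb E_{H'}|\mathcal S\cap H'|\le3q(h+1)$. Conditioning $\mathbb P_{H'}$ on $j\in H'$ winning gives the label distribution $\mathbb P_{H'\setminus\{j\}}$. Hence

$$
\frac1{h+1}\sum_{j\in H'}\mathbb P_{H'\setminus\{j\}}(j\in\mathcal S)\le3q(\kappa+1).
$$

Averaging over $H'$ proves the claim. $\blacksquare$

Separate statistics for each layer do not help. With $\kappa=1$, give each group the score and label of its top variable. Every layer then has the sign-flip property assumed by MKF. A rule whose guarantee rests only on that property, if valid for all partitions into intervals, has power at most $6q$ on these inputs.

## 4. Power

### 4.1 Arbitrary statistics

If position is unrelated to the statistics, power has an exact expression.

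**Proposition 2.** *Fix the scores and labels, and arrange the variables in a uniformly random order. A winner with the $s$th largest score is selected by IKF with probability*

$$
\prod_{i<s:\ \text{rank } i\text{ is a loser}}\frac{i-1}{i+1}.
$$

**Proof.** We use a standard argument for random search trees (Devroye, 1988). Build the order by placing rank $s$ first and then inserting ranks $1,\dots,s-1$. Rank $i$ falls into one of $i+1$ slots, uniformly and independently. It is an ancestor of rank $s$ exactly when it falls into one of the two adjacent slots. $\blacksquare$

Thus highly ranked losers are costly, and a loser in first place prevents all selections. Scores should be large only when the contest is decisive.

### 4.2 The minimax boundary

For sharp results we use the Gaussian sequence model $z\sim N(\mu,I_N)$, in which $j$ is null if $\mu_j=0$. Set

$$
T_{j0}=|z_j|,\qquad T_{jc}=|\xi_{jc}|\quad(1\le c\le\kappa),\qquad Z_j=\max_c T_{jc}, \tag{2}
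$$

where the $\xi_{jc}$ are independent standard normals, independent of $z$. Then (1) holds with $q=1/\kappa$. The orders are fixed from now on. We write $\phi$, $\Phi$ and $\bar\Phi$ for the normal density, distribution function and upper tail, and $b_-=\max(-b,0)$.

**Theorem 4.** *Apply IKF with any $d$ orders to (2). Let $t=\sqrt{2\log(d\kappa N/k)}$, and let $\mathcal K$ be any set of $k$ variables with $|\mu_j|\ge t+b$. If $t>1+b_-$, then*

$$
\frac{\mathbb E|\mathcal K\setminus\mathcal S|}{k}\le\bar\Phi(b)+\frac{2}{\Phi(b)\,(t-1-b_-)}.
$$

To interpret this, let FNR be the expected fraction of non-nulls missed. Fix $b$, and consider all $\mu$ with exactly $k$ nonzero entries, each of magnitude at least $\sqrt{2\log(N/k)}+b$. Abraham, Castillo and Roquain (2024, Theorem 1) proved that the minimax value of $\mathrm{FDR}+\mathrm{FNR}$ over this class is $\bar\Phi(b)+o(1)$ as $k\to\infty$ and $N/k\to\infty$. Their procedures face no group constraints.

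Let $\kappa\to\infty$ with $\log(d\kappa)=o(\sqrt{\log(N/k)})$, so that $t=\sqrt{2\log(N/k)}+o(1)$. By Theorems 3 and 4, IKF attains this minimax value.

The same boundary is attained in regression with more variables than observations.

**Corollary 1.** *Let $\mathbf y=\mathbf X\beta+\mathbf w$, where the $n\times N$ matrix $\mathbf X$ and the vector $\mathbf w$ have independent standard normal entries. Suppose that $\beta$ has $k\ge1$ nonzero entries, each with $\sqrt n|\beta_j|\ge\sqrt{2\log(N/k)}+b$ for a fixed $b$. Assume that*

$$
N/k\to\infty,\qquad k\log^2N=o(n),\qquad\log(d\kappa)=o\big(\sqrt{\log(N/k)}\big).
$$

*Then IKF with debiased lasso statistics satisfies (1) exactly, with $q=1/\kappa$, and has $\mathrm{FNR}\le\bar\Phi(b)+o(1)$.*

### 4.3 The boundary for each signal

The threshold $\sqrt{2\log(N/k)}$ involves the average spacing between signals. Under control at all resolutions, the local spacing takes its place. We now use a single order.

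**Theorem 5.** *There is an absolute constant $C$ for which the following hold.*

*(a) Let $\mathcal K=\{i_1<\dots<i_k\}$, with $i_0=0$ and $i_{k+1}=N+1$. Put $\ell_r=i_{r+1}-i_{r-1}-1$ and $t_r=\sqrt{2\log(\kappa\ell_r)}$. Suppose that $b\ge2$ and*

$$
|\mu_{i_r}|\ge t_r+3\sqrt{\log(1+t_r)}+b\qquad\text{for all }r.
$$

*Then IKF applied to (2) selects each $i_r$ with probability at least $1-Ce^{-b^2/5}$.*

*(b) Under the same conditions, let $J$ be a maximal interval disjoint from $\mathcal K$, of length $\ell\ge2$, and put $t=\sqrt{2\log(\kappa\ell)}$. For every $j\in J$,*

$$
\mathbb P(j\in\mathcal S)\ge\Phi(|\mu_j|-t)-t^{-1}-2Ce^{-b^2/5}.
$$

*(c) Let $\mu^0$ vanish on an interval $J$ of length $\ell\ge2$, and put $u=\sqrt{2\log\ell}$. Let $\mathcal S'$ be any possibly randomized rule whose group FDR at $\mu^0$ is at most $q$ for every partition into intervals. For every $m\ge0$,*

$$
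\frac1\ell\sum_{j\in J}\mathbb P_{\mu^0+me_j}(j\in\mathcal S')\le\Phi(m-u)+3q+u^{-1/2}.
$$

Part (a) says that if all signals exceed their local thresholds, by a margin of smaller order, then each is found. The error bound does not grow with $N$ or $k$.

Parts (b) and (c) concern one further signal of size $m$, placed at random in a long null gap. For fixed $\kappa$ and large $b$ and $\ell$, IKF finds it with probability at least $\Phi(m-\sqrt{2\log\ell})-o(1)$. No rule valid at all resolutions exceeds this by more than $3q+o(1)$, even if it knows $J$, $m$ and all the other signals.

For example, take two strong signals a distance $\ell$ apart and a third between them. IKF detects the third at about $\sqrt{2\log\ell}$, however large $N$ is. The Benjamini–Hochberg procedure needs about $\sqrt{2\log N}$.

## 5. Conclusions

For ordered or hierarchical variables, FDR control does not require a choice of resolution. A single selection can be counted by variants, genes or merged loci with the same finite-sample guarantee. In sparse Gaussian problems, this protection leaves the minimax risk unchanged. Its cost is of order $1/q$ knockoff copies, which cannot be avoided by methods that rely only on knockoff symmetry.

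### Extensions

Our results are theoretical, and we have not evaluated IKF on simulated or real data. Validity holds under arbitrary dependence among covariates, but the sharp power results concern independent Gaussian statistics and designs. With weak signals, Proposition 2 shows that the loss of power in finite samples can be substantial.

Like MKF, IKF selects a group only by selecting one of its members. Nearly collinear variables should therefore be combined into base groups, which then serve as the variables. Combining evidence from several choices of base groups, while keeping validity at all resolutions, is not addressed here. We also do not know whether the offset $r-1$ for overlapping groups can be removed without a loss of power.

## Appendix A. Choosing among nested resolutions

**Proof of Theorem 2.** We reduce the problem to one random walk, following the strategy of Katsevich and Sabatti (2019) and Katsevich and Ramdas (2020).

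Condition on $\mathcal M$ and the non-null labels. Sort the variables by the first $m$ at which they are wide, breaking ties by decreasing score. Variables that are never wide come last. An ancestor of a wide variable is wide, so ancestors precede their descendants. Whether a variable is reached is therefore determined by earlier labels.

List the reached nulls in this order. By (1), each wins with conditional probability at most $\pi=q/(1+q)$ given the past. We may thus couple their win indicators so that they lie below an infinite sequence of independent Bernoulli$(\pi)$ variables, with partial sums $U_n$.

For each $m$, the reached nulls that are wide for $\mathcal R_m$ form an initial segment of the list, of length $n_m$, say. By fact (iii) in the proof of Theorem 1, this segment contains all the null leads. By fact (ii), it contains at most $L_m+1$ losers. Hence

$$
V_m\le U_{n_m},\qquad n_m-U_{n_m}\le L_m+1. \tag{3}
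$$

Suppose that $V_m/L_m\ge\gamma>0$. Then $U_{n_m}\ge1$ and $L_m\le U_{n_m}/\gamma$, so (3) gives $n_m\le(2+1/\gamma)U_{n_m}$. The maximal inequality for the reverse martingale $U_n/n$ yields

$$
\mathbb P\Big(\max_m\mathrm{FDP}_{\mathcal R_m}\ge\gamma\Big)\le\min\{1,\pi(2+1/\gamma)\}\le2q+\min(1,q/\gamma).
$$

Integrating over $\gamma\in(0,1]$ proves the first claim.

For the second, note that $\pi e^\lambda+(1-\pi)e^{-c_\lambda}=1$. Thus $\exp\{\lambda U_n-c_\lambda(n-U_n)\}$ is a martingale with mean one. By Ville's inequality, it stays below $1/\delta$ with probability at least $1-\delta$. Now apply (3). $\blacksquare$

## Appendix B. FDR control with several orders

We first check, by induction on decreasing score, that the two procedures agree when $d=1$. If $j$ is not reached, its highest-scoring losing ancestor is a stop, and that stop discards $j$. If $j$ is reached and $h$ is a loser with a higher score, consider the top variable in the interval from $j$ to $h$. It is an ancestor of $j$, so it is selected before $h$ is visited and separates $h$ from $j$.

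**Proof of Theorem 3.** Call $j$ *reached* if it has not been discarded when it is visited. This does not depend on $\epsilon_j$. Define stops and $\mathcal S^{(j)}$ as before.

Turning a loser into a winner can only enlarge $\mathcal S$. This follows by induction along the visits: with fewer losers and more selected variables to act as separators, fewer variables are discarded. In particular, $\mathcal S^{(j)}\subset\mathcal S$.

Let $c_j$ be the number of groups, over the $r$ layers, that contain $j$ and do not meet $\mathcal S^{(j)}$. Suppose that $j\in\mathcal S$, and let $G$ be a group containing $j$. If $G$ contains a selected variable with a higher score, that variable also belongs to $\mathcal S^{(j)}$. Otherwise, turning $j$ into a loser discards all unvisited members of $G$, because $G$ is an interval in one of the orders. In that case $G$ does not meet $\mathcal S^{(j)}$.

Thus $j$ leads exactly $c_j$ groups, and $L(\mathcal S)\ge L(\mathcal S^{(j)})+c_j$. Consequently,

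$$
\frac{V}{L+r-1}\le\sum_{j\in\mathcal H_0}g_j\mathbf 1\{\epsilon_j=+\},\qquad g_j=\frac{c_j\mathbf 1\{j\text{ is reached}\}}{L(\mathcal S^{(j)})+r}.
$$

Since $g_j$ does not depend on $\epsilon_j$, (1) gives

$$
\mathbb E\left[\frac V{L+r-1}\right]\le q\,\mathbb E\left[\frac{\sum_{j\text{ a stop}}c_j}{L+r}\right].
$$

An interval disjoint from $\mathcal S$ contains at most one stop, because the first would discard any other. If a layer has $L_m$ selected groups, its unselected groups form at most $L_m+1$ such intervals. Summing over layers gives $\sum_{j\text{ a stop}}c_j\le L+r$. $\blacksquare$

## Appendix C. Minimax power

We use the standard bound

$$
\phi(v)/\bar\Phi(v)\le1+\max(v,0), \tag{4}
$$

together with a deterministic condition for selection. Write $A_i=T_{i0}$.

**Lemma 1.** *Let $Z_j=\max_cT_{jc}$, and suppose that $U\subset[N]$ has the following property. Whenever $i\in U$ and $T_{hc}\ge A_i$ for some $c\ge1$, we have $h\neq i$, and in each order some $u\in U$ with $A_u>T_{hc}$ lies strictly between $h$ and $i$. Then $U\subset\mathcal S$. The property is preserved if the $A_i$ are increased or the knockoff statistics are decreased.*

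**Proof.** Every $i\in U$ is a winner with score $A_i$. Argue by induction on decreasing score. A loser $h$ visited before $i$ has score $T_{hc}\ge A_i$ for some $c\ge1$. In each order, the corresponding $u$ is visited before $h$, and it is selected by the induction hypothesis. Thus $h$ does not discard $i$. The last assertion follows directly from the inequalities defining the property. $\blacksquare$

**Proof of Theorem 4.** For $i\in\mathcal K$, put

$$\tilde A_i=t+b+\operatorname{sgn}(\mu_i)(z_i-\mu_i)\le A_i.$$

These variables are independent, with common distribution function $F(x)=\Phi(x-t-b)$. We construct a large set $U\subset\mathcal K$ that satisfies Lemma 1 for $\tilde A$.

Condition on the knockoff statistics. Let $x_1>x_2>\cdots$ be those exceeding $t$, and let $h_s$ be the variable to which $x_s$ belongs. Initially $U$ is empty and all members of $\mathcal K$ are *waiting*. Round $s$ has two steps:

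1. Move every waiting $i$ with $\tilde A_i>x_s$ into $U$.
2. Eliminate $h_s$ if it is waiting. Also eliminate every waiting variable that, in some order, is not separated from $h_s$ by a member of $U$.

After the last round, move every waiting $i$ with $\tilde A_i>t$ into $U$.

If $i\in U$ and $T_{hc}\ge\tilde A_i$, then $T_{hc}=x_s$ for some $s$, and $i$ was still waiting after round $s$. Hence $U$ has the required property. A member of $\mathcal K$ is missing from $U$ only if it is eliminated or $\tilde A_i\le t$. The latter event has probability $\bar\Phi(b)$.

To count eliminations, fix $s$, an order, and a side of $h_s$. For $r\le s$, let $n_r$ be the number of waiting variables on that side that are not separated from $h_s$ by $U$, after step 1 of round $r$. Let $n_0$ be the initial count, and put $x_0=\infty$. The counts never increase.

For $n_r\ge\nu$ to hold, there must be at least $\nu$ such variables at the start of round $r$, and the $\nu$ nearest to $h_s$ must all have $\tilde A_i\le x_r$. Given the history, the waiting values are independent draws from $F$ conditioned to be at most $x_{r-1}$. Therefore

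$$
\mathbb P(n_r\ge\nu)\le\mathbb P(n_{r-1}\ge\nu)\left(\frac{F(x_r)}{F(x_{r-1})}\right)^{\nu}.
$$

Iterating gives $\mathbb P(n_s\ge\nu)\le F(x_s)^\nu$. Summing over $\nu$, the two sides and the $d$ orders, the expected number eliminated in round $s$ is at most

$$
1+\frac{2dF(x_s)}{1-F(x_s)}\le\frac{2d}{1-F(x_s)}.
$$

There are $\kappa N$ knockoff statistics, each with density $2\phi$ on $(0,\infty)$. The expected total number eliminated is thus at most

$$
4d\kappa N\int_0^\infty\frac{\phi(t+y)}{\bar\Phi(y-b)}\,dy.
$$

Integrating (4) gives $\bar\Phi(y-b)\ge\Phi(b)\exp\{-(1+b_-)y-y^2/2\}$. Also, $\phi(t+y)=\phi(t)e^{-ty-y^2/2}$ and $d\kappa N\phi(t)=k/\sqrt{2\pi}$. The total is therefore at most

$$
\frac{4k}{\sqrt{2\pi}\,\Phi(b)(t-1-b_-)}\le\frac{2k}{\Phi(b)(t-1-b_-)}.\qquad\blacksquare
$$

**Proof of Corollary 1.** Independent standard normal columns are valid knockoffs. Let $\mathbf D$ be the augmented design, with $p=(\kappa+1)N$ columns, and let $\theta$ be $\beta$ padded with zeros. Define

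$$
\hat\theta=\arg\min_\vartheta\left\{\frac{\|\mathbf y-\mathbf D\vartheta\|^2}{2n}+8\sqrt{\frac{\log p}n}\,\|\vartheta\|_1\right\},\qquad\hat\theta^{\rm deb}=\hat\theta+\frac{\mathbf D^\top(\mathbf y-\mathbf D\hat\theta)}n.
$$

Take $T_{jc}=\sqrt n|\hat\theta^{\rm deb}_{jc}|$ and $Z_j=\max_c T_{jc}$. The minimizer is almost surely unique, so these statistics have the symmetry required for (1).

For a standard Gaussian design with $k=o(n/\log^2p)$, Javanmard and Montanari (2018, Theorem 1.1) prove that

$$
\sqrt n(\hat\theta^{\rm deb}-\theta)=\mathbf D^\top\mathbf w/\sqrt n+R,\qquad\|R\|_\infty=o_P(1).
$$

The vector $\xi=\mathbf D^\top\mathbf w/\|\mathbf w\|$ is exactly standard normal. Its maximum distance from $\mathbf D^\top\mathbf w/\sqrt n$ is $O_P(\sqrt{\log p/n})$.

Hence, for any $\eta>0$, with probability tending to one, all the statistics lie within $\eta$ of statistics of the form (2) with $\mu=\sqrt n\beta$. The property in Lemma 1 is unaffected by a common shift of all statistics. On this event, therefore, the set $U$ constructed above from $\tilde A_i-2\eta$ is contained in $\mathcal S$. Since $t=\sqrt{2\log(N/k)}+o(1)$, we obtain $\mathrm{FNR}\le\bar\Phi(b-2\eta)+o(1)$. Let $\eta\to0$. $\blacksquare$

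## Appendix D. The local boundary

**Proof of Theorem 5(a).** Put $B_h=\max_{c\ge1}T_{hc}$. If $i_s\notin\mathcal S$, some loser $h$ has the top score in an interval containing $i_s$. By symmetry, and at the cost of a factor of two, assume that $h\ge i_s$.

Let $M_r=\max\{B_h:i_r\le h<i_{r+1}\}$. Then, for some $r\ge s$,

$$M_r\ge\max(A_{i_s},\dots,A_{i_r}).$$

Set $w_r=3\sqrt{\log(1+t_r)}+b-1\ge1$. For integers $y\ge0$,

$$
\mathbb P(A_{i_r}\le y+1)\le F_r(y):=\Phi(y-t_r-w_r),\qquad\mathbb P(M_r>y)\le e^{-(y^2-t_r^2)_+/2}.
$$

Split according to the value of $y$ with $y<M_r\le y+1$. By independence, the probability in question is at most

$$
\sum_{y\ge0}\sum_{r\ge s}e^{-(y^2-t_r^2)_+/2}\prod_{v=s}^rF_v(y)\le\sum_{y\ge0}\max_r G_r(y), \tag{5}
$$

where

$$G_r(y)=e^{-(y^2-t_r^2)_+/2}\frac{F_r(y)}{1-F_r(y)}.$$

The inequality in (5) uses the telescoping bound $\sum_{r\ge s}(1-F_r)\prod_{s\le v<r}F_v\le1$. It remains to bound $G_r$ uniformly in $r$, and we drop the subscript.

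*Case $y\le t+w$.* Here $F/(1-F)\le2\bar\Phi(t+w-y)\le e^{-(t+w-y)^2/2}$. Moreover,

$$
(y^2-t^2)_++(t+w-y)^2\ge(y-t)_+^2+(t+w-y)^2\ge w^2/2.
$$

Thus $G(y)\le e^{-w^2/4}$. Now use $w^2\ge(b-1)^2+9\log(1+t)$, the identity $\frac14=\frac29+\frac1{36}$, and $1+y\le(1+t)(1+w)$. For an absolute constant $C_1$,

$$
G(y)\le e^{-2(b-1)^2/9}\,\frac{e^{-w^2/36}}{(1+t)^2}\le\frac{C_1e^{-2(b-1)^2/9}}{(1+y)^2}.
$$

*Case $y>t+w$.* Put $v=y-t-w$. Then $y^2-v^2-t^2\ge(t+w)y-t^2\ge wy$. By (4), and since $y\ge w\ge1$,

$$
G(y)\le3(1+y)e^{-wy/2}\le3(1+y)e^{-y/4}e^{-(b-1)^2/4}.
$$

Both bounds are summable in $y$. Hence (5) is at most a constant times $e^{-2(b-1)^2/9}$, which is at most a constant times $e^{-b^2/5}$. $\blacksquare$

**Proof of Theorem 5(b).** At most two members of $\mathcal K$ are adjacent to $J$. By (a), they are selected with probability at least $1-2Ce^{-b^2/5}$. On this event, if $j\notin\mathcal S$, then $j\in I_h\subset J$ for some stop $h$, and so $A_j\le\max_{h\in J}B_h$. The claim now follows from

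$$
\mathbb P(A_j>t)\ge\Phi(|\mu_j|-t),\qquad\mathbb P\Big(\max_{h\in J}B_h>t\Big)\le\frac{2\kappa\ell\phi(t)}t\le\frac1t.\qquad\blacksquare
$$

**Proof of Theorem 5(c).** Let $\psi(z)=\mathbb P(\mathcal S'\cap J\ne\varnothing\mid z)$. The partition into $J$ and its two sides has at most three groups, and $J$ is null under $\mu^0$. Therefore $\mathbb E_{\mu^0}\psi\le3q$.

We use a truncated second moment argument. Let

$$
\Lambda=\frac1\ell\sum_{j\in J}e^{mz_j-m^2/2}\,\mathbf 1\{z_j\le u\}.
$$

Since $\mathbb E_{\mu^0}\Lambda\le1$ and $0\le\psi\le1$, a change of measure and the Cauchy–Schwarz inequality give

$$
\frac1\ell\sum_{j\in J}\mathbb P_{\mu^0+me_j}(j\in\mathcal S')\le\Phi(m-u)+\mathbb E_{\mu^0}[\psi\Lambda]\le\Phi(m-u)+3q+\tfrac12\sqrt{\operatorname{Var}_{\mu^0}\Lambda}.
$$

By independence, $\operatorname{Var}_{\mu^0}\Lambda\le e^{m^2-u^2/2}\,\Phi(u-2m)$. If $m\le2u/3$, this is at most $e^{-u^2/18}\le2/u$. If $m>2u/3$, the bound $\bar\Phi(x)\le\phi(x)/x$ shows that it is at most

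$$
\frac{\phi(0)\,e^{-(m-u)^2}}{2m-u}\le\frac2u.
$$

In both cases, $\frac12\sqrt{\operatorname{Var}_{\mu^0}\Lambda}\le u^{-1/2}$. $\blacksquare$
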